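# STABILIZATION OF WAVES ON FLAT TORI UNDER THE GENERALIZED GEOMETRIC CONTROL CONDITION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Burq and Gérard conjectured that a bounded non-negative damping stabilizes the wave equation uniformly if and only if its averages over thin tubes around geodesics are bounded below. On flat tori of every dimension, we prove this for piecewise continuous dampings and for a Besov class. For arbitrary bounded dampings, we prove sufficiency up to an arbitrarily small loss of derivatives. It follows that a polyhedral damping stabilizes exactly when each geodesic is damped in a dense set of normal directions. In dimension three, this was conjectured by Rouveyrol.

## Contents

1. Notation and main results
2. Observability and Jensen's inequality
3. A weighted lower bound
4. Proof of Theorems 4 and 5
5. Proof of Theorem 3

## 1. Notation and main results

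Let $\mathbb T^d=\mathbb R^d/\Gamma$ be a flat torus, with $d\ge2$ and $\Gamma$ any lattice. Given non-negative $a,m\in L^\infty(\mathbb T^d)$, we study

$$(\partial_t^2-\Delta+a\partial_t+m)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1\times L^2. \tag{1.1}$$

The energy $E(t)=\frac12\int(|\nabla u|^2+|\partial_tu|^2+m|u|^2)$ is non-increasing. *Uniform stabilization* means that $E(t)\le Ce^{-ct}E(0)$ for all solutions, with fixed $C,c>0$.

For continuous $a$, this property is equivalent to the geometric control condition [RT74, BLR92, BG97]. For bounded $a$, Burq and Gérard proposed the following substitute, in which $\gamma$ runs over geodesic segments of length $T$ and $\gamma^\delta$ is the $\delta$-neighborhood of $\gamma$:

$$\exists\, T>0,\qquad \liminf_{\delta\to0}\ \inf_\gamma\ \frac1{|\gamma^\delta|}\int_{\gamma^\delta}a>0. \tag{GGCC}$$

**Theorem 1** ([BG20], Section 5). *Uniform stabilization implies* (GGCC).

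They conjectured the converse on every compact manifold. To describe what is known on tori, call $a$ *polyhedral* if it is a finite positive combination of characteristic functions of convex polyhedra.

**Definition 1.1** ([Rou24]). A geodesic $\gamma(s)=X_0+s\Theta$ is *damped in the normal direction* $\nu\in\mathbb S^{d-1}\cap\Theta^\perp$ if, for some open interval $I$ and some $\delta_0>0$,
$$\gamma(s)+\delta\nu\in\operatorname{Int}(\operatorname{supp}a)\qquad\text{for } s\in I,\ 0<\delta\le\delta_0 .$$

**Theorem 2** (known cases, on rectangular tori).

1. [BG20] *If $d=2$ and $a$ is polyhedral, uniform stabilization holds if and only if every geodesic is damped in both normal directions.*
2. [Rou24] *If $d\ge3$ and $a$ is a sum of characteristic functions of disjoint polyhedra, it holds when every geodesic is damped in every normal direction.*
3. [JS26] *On $\mathbb R^2/\mathbb Z^2$ with $m=0$, it holds when $a\in H^{1/2}\cap L^\infty$ satisfies* (GGCC).

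Rouveyrol showed by an example that the condition in (2) is not necessary. He conjectured that for $d=3$ the exact condition allows finitely many undamped directions on each geodesic, and left open what it should be for $d>3$. Our first result settles both questions, with no rationality assumption on the faces.

**Theorem 3.** *For a polyhedral damping on $\mathbb T^d$, the following are equivalent.*

1. *Uniform stabilization holds.*
2. *Every geodesic is damped in a dense set of normal directions.*
3. *Every geodesic is damped in all normal directions outside a finite union of hyperplanes of its normal space.*

For $d=3$, condition (3) is the one conjectured in [Rou24]. We deduce Theorem 3 from a statement in which polyhedra play no role. Write $\underline a_\tau(X)=\operatorname{ess\,inf}_{B(X,\tau)}a$.

**Theorem 4.** *Assume one of the following:*

$$\lim_{L\to\infty}\ \limsup_{\delta\to0}\ \sup_X\ \frac1{|B(X,\delta)|}\int_{B(X,\delta)}(a-\underline a_{\delta/L})=0, \tag{H1}$$

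$$\exists\, q\in[1,\infty),\ C>0,\quad \forall Z,\qquad \int_{\mathbb T^d}|a(X+Z)-a(X)|^q\,dX\le C|Z|^{d-1}. \tag{H2}$$

*Then uniform stabilization holds if and only if* (GGCC) *holds.*

Condition (H1) holds if $a$ is uniformly continuous on each piece of a finite partition of $\mathbb T^d$ by Lipschitz hypersurfaces. Indeed, the $\delta/L$-neighborhood of the interfaces fills a proportion $O(1/L)$ of any ball of radius $\delta$. On $\mathbb T^2$, condition (H2) holds for all bounded functions in $H^{1/2}$ or in $BV$. Thus Theorems 3 and 4 contain all of Theorem 2.

With no regularity assumption, we obtain the conjectured estimate up to a subpolynomial factor.

**Theorem 5.** *Let $0\le a\in L^\infty(\mathbb T^d)$ satisfy* (GGCC)*, and let $\varepsilon>0$. For $\lambda$ large, every $u$ with frequencies in $\{||k|-\lambda|\le\frac12\}$ satisfies*
$$\|u\|_{L^2}^2\le\lambda^\varepsilon\int_{\mathbb T^d}a|u|^2. \tag{1.2}$$
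*Consequently, if $m=0$, then for all $s>0$ and $N>0$ the solutions of* (1.1) *satisfy*
$$E(t)\le C_{s,N}(1+t)^{-N}\|(u_0,u_1)\|^2_{H^{1+s}\times H^s}.$$

The Burq–Gérard conjecture on tori amounts to replacing $\lambda^\varepsilon$ by a constant in (1.2). We do not prove this for general bounded $a$. Our proof of (1.2) also works on $\mathbb R^d$ without periodicity, where it answers a question left open in [GJM22], again up to $\lambda^\varepsilon$.

We do not use the second microlocal measures of [BG20, Rou24]. The main step is a lower bound for $\int e^f|u|^2$ in terms of the averages of $f$ over tubes. It borrows three ideas.

- Jensen's inequality along a line, which is the classical mechanism behind the Logvinenko–Sereda theorem [HJ94].
- Orthogonality of frequency pieces against a slowly varying weight, used for annuli in [GJM22].
- Induction on scales with a separate treatment of directions close to a subspace, modeled on [BoG11, BD15].

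Upper bounds for weighted $L^2$ norms in terms of tube averages were proved in [CIW23]. We do not need them, nor any decoupling theorem.

Section 2 contains the preliminary reductions and the Jensen inequality. The weighted lower bound is proved in Section 3. Section 4 derives Theorems 4 and 5 from it, and Section 5 treats polyhedra.

## 2. Observability and Jensen's inequality

Norms without subscript are $L^2$ norms, and $D=-i\nabla$. We normalize $0\le a\le1$ in all observability estimates.

**Proposition 2.1** ([BG20], Proposition A.5). *If $\int a>0$, uniform stabilization is equivalent to the estimate*
$$\|u\|\le C\big(\|a^{1/2}u\|+h^{-1}\|(h^2\Delta+1)u\|\big)$$
*for all $u\in H^2(\mathbb T^d)$ and all small $h>0$.*

Set $\lambda=1/h$. The part of $u$ with frequencies outside $\{||k|-\lambda|\le\frac12\}$ has norm at most $2h^{-1}\|(h^2\Delta+1)u\|$. Hence (1.2) with a constant in place of $\lambda^\varepsilon$ implies uniform stabilization.

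Fix $T,c_0>0$. We say that $b:\mathbb R^d\to[0,1]$ satisfies $(\mathrm T_\delta)$ if, for all $X\in\mathbb R^d$ and $\Theta\in\mathbb S^{d-1}$,
$$\frac1{|B(0,\delta)|}\int_{B(0,\delta)}\int_0^Tb(X+Z+s\Theta)\,ds\,dZ\ge c_0. \tag{$\mathrm T_\delta$}$$
Projected to the torus, the measure in this integral has density $O_T(\delta^{1-d})$, is supported in $\gamma^\delta$, and has density at least $c\delta^{1-d}$ on $\gamma^{\delta/2}$. So (GGCC) means that, for some $T$ and $c_0$, the function $a$ satisfies $(\mathrm T_\delta)$ for all small $\delta$. By Lebesgue differentiation, this is equivalent to
$$\exists\, T,c_0>0,\quad\forall\Theta,\qquad \int_0^Ta(X+s\Theta)\,ds\ge c_0\quad\text{for a.e. }X. \tag{2.1}$$

### 2.1. The model geometry

Put $n=d-1$ and write $X=(x,y)$ and $\Xi=(\xi,\eta)$ in $\mathbb R^n\times\mathbb R$. Let $\Phi$ be the set of $\phi\in C^2(\mathbb R^n)$ with $\frac12\mathrm{Id}\le\phi''\le2\,\mathrm{Id}$. The Legendre transform $\phi^*$ also belongs to $\Phi$. We denote by $\mathcal U_\phi(R)$ the space of $u\in L^2(\mathbb R^d)$ with
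$$\operatorname{supp}\hat u\subset\{|\nabla\phi(\xi)|\le1,\ |\eta-\phi(\xi)|\le R^{-2}\}.$$
To a *velocity* $v\in\mathbb R^n$ we attach the direction $\theta_v=(-v,1)$ and the affine function $\ell_v(\Xi)=\theta_v\cdot\Xi+\phi^*(v)$. Taylor's formula for $\phi^*$ gives
$$\tfrac14|v-\nabla\phi(\xi)|^2\le\ell_v(\Xi)-(\eta-\phi(\xi))\le|v-\nabla\phi(\xi)|^2. \tag{2.2}$$
Thus
$$u_{r,v}=e^{-r^2\ell_v(D)}u$$
is a Gaussian localization of $u$ to velocities within about $1/r$ of $v$.

Let $b_1,\dots,b_{2n}$ be the vectors of the canonical basis of $\mathbb R^n$ and their opposites. Let $Y_j$ be independent standard Cauchy variables. Define $\pi_{r,v}$ as the law of
$$\frac{r^2}{2n}\sum_{j=1}^{2n}Y_j\,\theta_{v+b_j/r}.$$
It is the image of $\pi=\pi_{1,0}$ under $(x,y)\mapsto(rx-r^2yv,\,r^2y)$, so it averages over a tube of width $r$, length $r^2$ and direction $\theta_v$. The vectors $\theta_{b_j}$ span $\mathbb R^d$, hence $\pi$ has a continuous positive density. For $r\ge1$ we have the following properties.

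- **(P1)** If $|v|\le4$, then $\pi_{r,v}(|Z|>t)\le Cr^2/t$.
- **(P2)** $\|\pi_{\rho,v'}-\pi_{r,v}\|_{L^1}\to0$ as $\rho/r\to1$ and $r|v'-v|\to0$. If $|v|\le4$, then $\|\pi_{r,v}(\cdot+Z)-\pi_{r,v}\|_{L^1}\to0$ as $|Z|/r\to0$. Both limits are uniform.
- **(P3)** $|\hat\pi_{r,v}(\Xi)|\le\exp\big(-\frac1{2n}(r|\xi|+r^2|\theta_v\cdot\Xi|)\big)$.

Properties (P1) and (P3) come from the tail and the Fourier transform of the Cauchy law. Property (P2) is the $L^1$-continuity of the action of affine maps on $\pi$.

**Lemma 2.2.** *Let $w\in L^2(\mathbb R^d)$ have compact Fourier support, and let $f$ be measurable and bounded above.*

1. *Suppose that $\ell(\Xi)=\theta\cdot\Xi+\mathrm{const}$ is non-negative on $\operatorname{supp}\hat w$. If $t>0$ and $p$ is the law of $tY_1\theta$, then*
$$\int e^{p*f}|e^{-t\ell(D)}w|^2\le\int e^f|w|^2.$$
2. *If $\eta-\phi(\xi)\ge-r^{-2}$ on $\operatorname{supp}\hat w$, then for every $v$,*
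$$\int e^{\pi_{r,v}*f}|w_{r,v}|^2\le e^4\int e^f|w|^2.$$

*Proof.* The function $z\mapsto e^{iz\ell(D)}w(X)$ is entire and bounded in the upper half-plane. On the real axis its modulus is $|w(X+z\theta)|$. The Poisson–Jensen inequality at $z=it$ gives
$$\log|e^{-t\ell(D)}w|\le p*\log|w|. \tag{2.3}$$
By convexity of the exponential, $e^{p*f}|e^{-t\ell(D)}w|^2\le p*(e^f|w|^2)$. Integration proves (1).

For (2), apply (2.3) successively to the $2n$ functions $\ell_{v+b_j/r}+r^{-2}$, with $t=r^2/2n$. They are non-negative on $\operatorname{supp}\hat w$ by (2.2). Their sum, multiplied by $t$, equals $r^2\ell_v$ plus a constant in $[1,2]$. Hence $\log|w_{r,v}|\le2+\pi_{r,v}*\log|w|$, and we conclude as before. ∎

## 3. A weighted lower bound

For $u\in\mathcal U_\phi(R)$, $1\le r\le R$ and a function $g(X,v)$, define
$$\mathcal I_r(g)=\iint e^{g(X,v)}\,r^n|u_{r,v}(X)|^2\,dX\,dv.$$
We use two averaging operators:
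$$P_rg(\cdot,v)=\pi_{r,v}*g(\cdot,v),\qquad S_rg(X,v)=\operatorname*{avg}_{|v_1-v|\le1/r}g(X,v_1).$$
A function of $X$ alone is regarded as constant in $v$.

**Proposition 3.1.** *For $\sigma>0$ and $M\ge1$ there is $R_0(d,\sigma,M)$ with the following property. If $R\ge R_0$, $\phi\in\Phi$, $u\in\mathcal U_\phi(R)$ and $f:\mathbb R^d\to[-M\log R,0]$ is measurable, then*
$$\mathcal I_R(P_Rf)\le R^\sigma\int e^f|u|^2.$$

Call $\sigma$ *admissible* if the conclusion holds for every $M$. We will show that admissible exponents can always be lowered, by making one change of scale cheaper than the induction hypothesis predicts. That change of scale is cheap for velocities near an affine subspace along which the weight barely varies (Lemma 3.4). Few subspaces are needed to reach all velocities (Lemma 3.5).

### 3.1. Change of scale

Fix $M$. A *weight* is a measurable function $g(X,v)$ with values in $[-M\log R,0]$. A *scale* is a number $R^\alpha$ with $\alpha\in(0,1]$ fixed. All $o(\cdot)$ terms refer to $R\to\infty$ and are uniform in $\phi$, $u$ and the weights.

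By (2.2) and Plancherel's theorem, $\mathcal I_r(0)\asymp\|u\|^2$. Hence $\int e^f|u|^2$ and $\mathcal I_r(g)$ are at least $cR^{-M}\|u\|^2$. Errors of size $O(R^{-\infty})\|u\|^2$ can therefore be absorbed, and we call them *negligible*. At any scale, the region $|v|>\frac32$ contributes negligibly to $\mathcal I_r$. Integrating Lemma 2.2(2) over $|v|\le\frac32$ shows that $n+1$ is admissible.

Let $r<r'$ be two scales, and put $\rho=(r'^2-r^2)^{1/2}\sim r'$. For $F\ge0$, set
$$\mathcal J(F)=\iiint F(X,v_1,v_2)\,r^n\rho^n\,|(u_{r,v_1})_{\rho,v_2}(X)|^2\,dX\,dv_1\,dv_2.$$

**Lemma 3.2.** *With $v_2=v+(r/\rho)^2(v-v_1)$, we have*
$$\mathcal J(F)\ge c\iint\Big(\operatorname*{avg}_{|v_1-v|\le1/r}F(X,v_1,v_2)\Big)\,r'^n|u_{r',v}(X)|^2\,dX\,dv.$$

*Proof.* Since $r^2v_1+\rho^2v_2=r'^2v$, the function $r^2\ell_{v_1}+\rho^2\ell_{v_2}-r'^2\ell_v$ is constant. By Taylor's formula this constant lies between $0$ and $r^2|v_1-v|^2+\rho^2|v_2-v|^2$, which is at most $2$ when $|v_1-v|\le1/r$. Change variables from $v_2$ to $v$, noting that the Jacobian is at least $1$, and restrict to $|v_1-v|\le1/r$. ∎

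In this lemma $|v_2-v|\le r/\rho^2=o(1/r')$. By (P2) and convexity of the exponential, every weight $g$ satisfies
$$\operatorname*{avg}_{|v_1-v|\le1/r}\exp\big(\pi_{\rho,v_2}*g(\cdot,v_1)\big)\ge R^{-o(1)}\exp\big(P_{r'}S_rg(\cdot,v)\big). \tag{3.1}$$

**Lemma 3.3.** *If $\sigma$ is admissible, then for every weight $g$,*
$$\mathcal I_{r'}(P_{r'}S_rg)\le R^{o(1)}(r'/r)^\sigma\,\mathcal I_r(g).$$

*Proof.* Fix a small $\varepsilon>0$ and put $r_0=rR^{-\varepsilon}$. For each $v_1$, let $w=u_{r,v_1}$, and let $w'$ be the part of $w$ with frequencies in $\{|\nabla\phi(\xi)-v_1|\le1/r_0\}$. By (2.2), $\int r^n\|w-w'\|^2dv_1$ is negligible.

With $\xi_1=\nabla\phi^*(v_1)$, rescale by
$$\tilde\xi=r_0(\xi-\xi_1),\qquad \tilde\eta=r_0^2\big(\eta-\phi(\xi_1)-v_1\cdot(\xi-\xi_1)\big),\qquad\tilde v=r_0(v-v_1).$$
The graph of $\phi$ becomes the graph of some $\tilde\phi\in\Phi$, and $\tilde\ell_{\tilde v}(\tilde\Xi)=r_0^2\ell_v(\Xi)$. The dual change of variables is $X=(r_0\tilde x-r_0^2\tilde yv_1,\,r_0^2\tilde y)$, and it maps $\pi_{\rho/r_0,\tilde v}$ to $\pi_{\rho,v}$. Up to a modulation, $w'$ becomes an element of $\mathcal U_{\tilde\phi}(\rho/r_0)$. Admissibility, used with a larger $M$, gives
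$$\iint e^{\pi_{\rho,v_2}*g(\cdot,v_1)}\rho^n|w'_{\rho,v_2}|^2\,dX\,dv_2\le(\rho/r_0)^\sigma\int e^{g(\cdot,v_1)}|w'|^2.$$
We replace $w'$ by $w$ on both sides, using $|w|^2\le2|w'|^2+2|w-w'|^2$ and the symmetric inequality, and integrate against $r^ndv_1$. This yields $\mathcal J(F)\le CR^{\varepsilon\sigma}(r'/r)^\sigma\mathcal I_r(g)$ for $F=\exp(\pi_{\rho,v_2}*g(\cdot,v_1))$. Apply Lemma 3.2 and (3.1). Since $\varepsilon$ is arbitrary, the lemma follows. ∎

### 3.2. Velocities close to an affine subspace

Put $K=R^{1/4}$, and tile $\mathbb R^d$ by cubes $Q$ of side $K^3$. We write $\langle h\rangle_Q$ for the mean of $h$ over $Q$. In this subsection $r<r'\le K$ are scales. For an affine subspace $A\subset\mathbb R^n$ parallel to the vector subspace $V$, and for continuous $h$, let
$$E_Ah(x,y)=\min_{z\in V,\ |z|\le r'}h(x+z,y).$$

**Lemma 3.4.** *Let $g$ be a continuous weight. For each $Q$, let $\mathcal A_Q$ be a family of at most $J$ affine subspaces of $\mathbb R^n$, where $J\ge1$. For $X\in Q$ and $|v|\le3$, put*
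$$\tilde g(X,v)=\max\big\{P_{r'}S_rE_Ag(X,v):\ A\in\mathcal A_Q,\ \operatorname{dist}(v,A)\le2/r'\big\}.$$
*Put $\tilde g=-M\log R$ if this set is empty or if $|v|>3$. Then*
$$\mathcal I_{r'}(\tilde g)\le R^{o(1)}J\,\mathcal I_r(g).$$

*Proof.* Fix a small $\varepsilon>0$ and put $\tau=R^\varepsilon/r'$. Fix $v_1$, and write $w=u_{r,v_1}$ and $h=g(\cdot,v_1)$. Consider $Q$ and $A\in\mathcal A_Q$, with $k=\dim A$. Let
$$\chi_Q(X)=(1+K^{-3}\operatorname{dist}(X,Q))^{-d-1}.$$

*Step 1: orthogonality along $V$.* Let $\Pi$ be the orthogonal projection onto $V$. Take a radial $\psi\in C_c^\infty(V)$ equal to $1$ on the unit ball, and set $\psi_\zeta=\psi((\Pi D_x-\zeta)/\tau)$ for $\zeta\in V$. If $k=0$, this operator is the identity. Plancherel's theorem in $\zeta$ gives
$$\int_V|\psi_\zeta w(X)|^2d\zeta=(2\pi\tau)^k\int_V\tau^k|\check\psi(\tau z)|^2\,|w(x-z,y)|^2dz.$$
For $|z|\le r'$ we have $E_Ah(x+z,y)\le h(x,y)$. The part $|z|>r'$ of the kernel has mass $O(R^{-\infty})$, even after multiplication by $(1+|z|/K^3)^{d+1}$. Since $e^h\ge R^{-M}$, it follows that
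$$\int_V\int\chi_Qe^{E_Ah}|\psi_\zeta w|^2\,dX\,d\zeta\le C\tau^k\int\chi_Qe^h|w|^2. \tag{3.2}$$

*Step 2: Jensen's inequality on each piece.* For $|v_2|\le4$, set $\zeta(v_2)=\Pi\nabla\phi^*(v_2)$. Let $e_{v_2}$ be the part of $w_{\rho,v_2}$ with frequencies in $\{|\xi-\nabla\phi^*(v_2)|>\tau\}$. It does not depend on $Q$ or $A$, and $\|e_{v_2}\|=O(R^{-\infty})\|w\|$ by (2.2). We have
$$w_{\rho,v_2}=(\psi_{\zeta(v_2)}w)_{\rho,v_2}+(1-\psi_{\zeta(v_2)})e_{v_2}.$$
Apply Lemma 2.2(2) to $\psi_{\zeta(v_2)}w$, with $E_Ah+\log\chi_Q$ in place of $f$. By (P1), $\pi_{\rho,v_2}*\log\chi_Q\ge-C$ on $Q$. Using the rapid decay of the kernel of $\psi_\zeta$ for the second term, we get
$$\int_Qe^{\pi_{\rho,v_2}*E_Ah}|w_{\rho,v_2}|^2\le C\int\chi_Qe^{E_Ah}|\psi_{\zeta(v_2)}w|^2+C\int\chi_Q|e_{v_2}|^2. \tag{3.3}$$

*Step 3: summation.* On each translate of $A$, strong convexity of $\phi^*$ gives $|\zeta(v)-\zeta(v')|\ge\frac12|v-v'|$. Let
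$$N_A=\{|v_2|\le4,\ \operatorname{dist}(v_2,A)\le3/r'\}.$$
The image under $\zeta$ of the measure $\rho^n\mathbf 1_{N_A}dv_2$ then has density at most $Cr'^k$ on $V$. We integrate (3.3) against this measure and use (3.2), where $(r'\tau)^k\le R^{n\varepsilon}$. We then sum over $A$ and $Q$, using $\sum_Q\chi_Q\le C$, and integrate against $r^ndv_1$. The terms $e_{v_2}$ contribute $J$ times a negligible quantity. Hence $\mathcal J(F)\le CR^{n\varepsilon}J\,\mathcal I_r(g)$, where for $X\in Q$,
$$F(X,v_1,v_2)=\sum_{A\in\mathcal A_Q}\mathbf 1_{N_A}(v_2)\exp\big(\pi_{\rho,v_2}*E_Ag(\cdot,v_1)(X)\big).$$

If $|v|\le3$ and $\operatorname{dist}(v,A)\le2/r'$, the velocities $v_2$ in Lemma 3.2 lie in $N_A$. That lemma and (3.1) therefore bound the part of $\mathcal I_{r'}(\tilde g)$ where the maximum is taken over a non-empty set. The remaining part is at most $CR^{-M}\|u\|^2\le C\mathcal I_r(g)$. ∎

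Now take $g=P_rf$, with $f$ as in Proposition 3.1. We say that $v$ is *good for $(Q,A)$* if
$$\langle g(\cdot,v_1)-E_Ag(\cdot,v_1)\rangle_Q\le1\qquad\text{whenever }|v_1-v|\le2/r.$$
If $A$ is a point, every velocity is good. The next lemma is proved in Subsection 3.4.

**Lemma 3.5.** *Let $\kappa=r'/r$, $N=n+4$ and $\dim A=k\ge1$. For $R$ large, there are at most $\kappa^N$ affine subspaces of dimension $k-1$ with the following property. Every $v$ with $|v|\le2$ and $\operatorname{dist}(v,A)\le1/r'$ that is not good for $(Q,A)$ lies within $\kappa^N/r$ of one of them.*

### 3.3. Proof of Proposition 3.1

Let $\sigma_*\le n+1$ be the infimum of the admissible exponents, and suppose that $\sigma_*>0$. For $0\le k\le n$, put $\alpha_k=\frac{k+1}{4(n+2)}$. Choose $\beta_0\ge\dots\ge\beta_n>0$ such that
$$(N+1)\beta_0\le\alpha_0,\qquad N\sum_{j>k}\beta_j\le\tfrac12\sigma_*\beta_k\quad\text{for all }k.$$
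Set $r_k=R^{\alpha_k}$, $r_k'=R^{\alpha_k+\beta_k}$ and $g_k=P_{r_k}f$. Then $r_k'<K$, and $R^{N\beta_k}/r_k\le1/r'_{k-1}$ for $k\ge1$. For subspaces of dimension $k$, the operator $E_A$ and goodness refer to the pair of scales $(r_k,r_k')$.

For each cube $Q$, start with $\mathcal A_Q^n=\{\mathbb R^n\}$. Define $\mathcal A_Q^{k-1}$ as the union, over $A\in\mathcal A_Q^k$, of the families given by Lemma 3.5. Then
$$\#\mathcal A_Q^k\le R^{\sigma_*\beta_k/2}.$$
Descending from $k=n$, we also see that:

$(*)$ for every $Q$ and every $|v|\le2$, there are $k$ and $A\in\mathcal A_Q^k$ such that $\operatorname{dist}(v,A)\le1/r_k'$ and $v$ is good for $(Q,A)$.

Let $\sigma$ be admissible. Let $\tilde g_k$ be the weight that Lemma 3.4 associates with $g_k$ and the families $\mathcal A_Q^k$, and put $G_k=P_KS_{r_k'}\tilde g_k$. We apply Lemma 3.3 between $r_k'$ and $K$, Lemma 3.4 between $r_k$ and $r_k'$, and admissibility at scale $r_k$:
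$$\mathcal I_K(G_k)\le R^{o(1)}\Big(\frac K{r_k'}\Big)^\sigma R^{\sigma_*\beta_k/2}\,r_k^\sigma\int e^f|u|^2\le K^\sigma R^{-\sigma_*\beta_n/2+o(1)}\int e^f|u|^2.$$
The same bound holds for $G=\max_kG_k$. One more use of Lemma 3.3 gives
$$\mathcal I_R(P_RS_KG)\le R^{\sigma-\sigma_*\beta_n/2+o(1)}\int e^f|u|^2. \tag{3.4}$$

It remains to compare $P_RS_KG$ with $P_Rf$. If $|h|\le M\log R$, $r\le K$ and $|v|\le3$, then (P1) gives
$$|\langle\pi_{r,v}*h\rangle_Q-\langle h\rangle_Q|\le CM(\log R)^2/K=o(1). \tag{3.5}$$
Fix $Q$ and $|v|\le2$, and take $k$ and $A$ from $(*)$. If $|v'-v|\le1/r_k'$, then on $Q$,
$$\tilde g_k(\cdot,v')\ge P_{r_k'}S_{r_k}E_Ag_k(\cdot,v').$$
The velocities $v_1$ involved on the right satisfy $|v_1-v|\le2/r_k$. By goodness and (3.5), they satisfy $\langle E_Ag_k(\cdot,v_1)\rangle_Q\ge\langle f\rangle_Q-1-o(1)$. Two more uses of (3.5) yield, for $R$ large,
$$\langle G(\cdot,v)\rangle_Q\ge\langle f\rangle_Q-2\qquad\text{for all }Q\text{ and all }|v|\le2. \tag{3.6}$$

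The cubes have diameter $O(K^3)=o(R)$. By (P2), replacing a function bounded by $M\log R$ by its means over the cubes changes its convolution with $\pi_{R,v}$ by $o(\log R)$, for $|v|\le2$. Thus (3.6) implies
$$P_RS_KG\ge P_Rf-o(\log R)\qquad\text{for }|v|\le\tfrac32.$$
The other velocities are negligible, so (3.4) shows that $\sigma-\sigma_*\beta_n/4$ is admissible. Since $\beta_n$ does not depend on $\sigma$, this is a contradiction when $\sigma$ is close to $\sigma_*$. Hence $\sigma_*=0$. ∎

### 3.4. Proof of Lemma 3.5

Let $f_Q=f\mathbf 1_{3Q}$, and let $d\mu=|Q|^{-1}|\hat f_Q(\Xi)|^2d\Xi$. The total mass of $\mu$ is $O((\log R)^2)$.

Suppose that $|v|\le2$ is not good, and let $v_1$ violate the defining inequality. Put $h=\pi_{r,v_1}*f_Q$. By (P1), $h=g(\cdot,v_1)+o(1)$ on the $r'$-neighborhood of $Q$. Hence $\langle h-E_Ah\rangle_Q\ge\frac12$.

The mean value theorem and Sobolev's inequality on balls of radius $r$ in $V$ give
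$$(h-E_Ah)(X)^2\le C\kappa^2\sum_{j=1}^{n+1}r^{2j-k}\int_{z\in V,\ |z|\le2r'}|\nabla_V^jh(x+z,y)|^2dz.$$
We integrate in $X$ and use (P3). Since $r^2|\theta_v\cdot\Xi-\theta_{v_1}\cdot\Xi|\le2r|\xi|$, we obtain
$$\frac14\le C\kappa^{n+2}\int|r\,\Pi\xi|^2\,e^{-c(r|\xi|+r^2|\theta_v\cdot\Xi|)}\,d\mu.$$
The integrand is bounded. It is $O(\kappa^{-2n-4})$ outside the set
$$W_v=\{r|\Pi\xi|\ge\kappa^{-n-2},\ \ r|\xi|\le\kappa,\ \ r^2|\eta-v\cdot\xi|\le\kappa\}.$$
As $\kappa$ is a positive power of $R$, for $R$ large we conclude that
$$\mu(W_v)\ge c\kappa^{-n-2}\ge\kappa^{-n-3}\mu(\mathbb R^d). \tag{3.7}$$

Take a maximal $1/r$-separated subset of the velocities to be covered. It has $O(r^n)$ elements. By (3.7) and averaging over $\mu$, some $\Xi$ belongs to $W_v$ for a proportion at least $\kappa^{-n-3}$ of them. Remove these velocities and repeat. After $O(\kappa^{n+3}\log R)$ steps, hence at most $\kappa^N$, none remain.

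To each selected $\Xi$ we attach the hyperplane $A'=\{v'\in A:\ v'\cdot\xi=\eta\}$ of $A$. Suppose that $\Xi\in W_v$ and $\operatorname{dist}(v,A)\le1/r'$, and let $v'$ be the projection of $v$ onto $A$. Then $|\eta-v'\cdot\xi|\le2\kappa/r^2$, so
$$\operatorname{dist}(v',A')\le\frac{2\kappa}{r^2|\Pi\xi|}\le\frac{2\kappa^{n+3}}r.$$
Every velocity to be covered is therefore within $(2\kappa^{n+3}+2)/r\le\kappa^N/r$ of some $A'$. ∎

## 4. Proof of Theorems 4 and 5

### 4.1. Caps and annuli in Euclidean space

Throughout this subsection, $\delta=\lambda^{-1/2}$, and $b:\mathbb R^d\to[0,1]$ satisfies $(\mathrm T_\delta)$. Constants may depend on $T$ and $c_0$, but not otherwise on $b$. Let $\Sigma_\lambda=\{||\Xi|-\lambda|\le1\}$.

**Proposition 4.1.** *There are $\alpha_*,c_1>0$ such that, for each $\sigma>0$, the following holds when $\alpha\le\alpha_*$ and $R=\alpha\lambda^{1/2}$ is large enough. If $\Theta\in\mathbb S^{d-1}$, $\operatorname{supp}\hat w\subset\Sigma_\lambda\cap B(\lambda\Theta,\alpha\lambda)$ and $1\le\Lambda\le R$, then*
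$$\int\Lambda^b|w|^2\ge R^{-\sigma}\Lambda^{c_1}\|w\|^2. \tag{4.1}$$
*In particular, for each $\varepsilon>0$ and $R$ large enough,*
$$\int b|w|^2\ge R^{-\varepsilon}\|w\|^2. \tag{4.2}$$

*Proof.* Rotate so that $\Theta=(0,-1)$, and write $\xi=2\alpha\lambda\tilde\xi$ and $\eta=-\lambda+4\alpha^2\lambda\tilde\eta$. The sphere of radius $\lambda$ becomes the graph of
$$\big(1-(1-4\alpha^2|\tilde\xi|^2)^{1/2}\big)/(4\alpha^2).$$
For small $\alpha_*$, this function is $C^2$-close to $|\tilde\xi|^2/2$ on $B(0,2)$. It thus agrees on $B(0,1)$ with some $\phi\in\Phi$, and $w$ becomes an element of $\mathcal U_\phi(R)$ up to a modulation.

In the original variables, $\pi_{R,v}$ is the image of $\pi$ under
$$(x,y)\mapsto\big(\tfrac12\delta x-\tfrac12\alpha yv,\ \tfrac14y\big).$$
Let $|v|\le2$, and consider the measure in $(\mathrm T_\delta)$ for the direction of $(-2\alpha v,1)$. Its preimage under this map has bounded density and bounded support, uniformly in $\alpha,\delta,v$. Since $\pi$ is continuous and positive, we get $\pi_{R,v}*b\ge c_1>0$.

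Apply Proposition 3.1 with exponent $\sigma/2$ to $f=(b-1)\log\Lambda$. Its left side is at least $c\Lambda^{c_1-1}\|w\|^2$, which proves (4.1). For (4.2), take $\varepsilon\le1$, $\Lambda=R^\varepsilon$ and $\sigma=c_1\varepsilon/2$. The right side of (4.1) is then at least $2\|w\|^2$, while $\Lambda^b\le1+\Lambda b$. ∎

Fix a real even function $\omega\in C_c^\infty(B(0,1))$ with $\int\omega^2=1$, and put $\varphi_\tau=\tau^{-d}\omega(\cdot/\tau)^2$.

**Proposition 4.2.** *Let $\varepsilon>0$ and $\operatorname{supp}\hat u\subset\Sigma_\lambda$.*

1. *If $\lambda\ge\lambda_0(\varepsilon)$, then $\int b|u|^2\ge\lambda^{-\varepsilon}\|u\|^2$.*
2. *If $L\ge L_0(\varepsilon)$ and $\lambda\ge\lambda_0(\varepsilon,L)$, then $\int(b*\varphi_{\delta/L})|u|^2\ge L^{-\varepsilon}\|u\|^2$.*

*Proof.* (1) We may assume $\varepsilon<\frac14$. Let $\Lambda=\lambda^\varepsilon$ and $t=\lambda^{\beta-1}$, with $\beta>0$ small. On $\Sigma_\lambda$, the function
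$$\ell(\Xi)=\lambda+1-\Theta\cdot\Xi=(\lambda+1-|\Xi|)+\tfrac12|\Xi|\,\big|\Xi/|\Xi|-\Theta\big|^2$$
is non-negative. Put $u_\Theta=e^{-t\ell(D)}u$. Averaging over $\Theta$ provides a direction with $\|u_\Theta\|^2\ge c\lambda^{-n\beta/2}\|u\|^2$. Let $w$ be the part of $u_\Theta$ with frequencies in $B(\lambda\Theta,\alpha_*\lambda)$, so that $\|u_\Theta-w\|\le e^{-c\lambda^\beta}\|u\|$.

Let $p$ be the probability measure of Lemma 2.2(1). The function $p*b$ still satisfies $(\mathrm T_\delta)$. That lemma and (4.1) give, for $\lambda$ large,
$$\int\Lambda^b|u|^2\ge\int\Lambda^{p*b}|u_\Theta|^2\ge\big(c\lambda^{c_1\varepsilon-\sigma-n\beta/2}-o(1)\big)\|u\|^2.$$
For $\sigma$ and $\beta$ small, this exceeds $2\|u\|^2$. We conclude with $\Lambda^b\le1+\Lambda b$.

(2) Put $\tau=\delta/L$ and $u^\zeta=\hat\omega(\tau D-\zeta)u$ for $\zeta\in\mathbb R^d$. By Plancherel's theorem,
$$\int|u^\zeta(X)|^2d\zeta=(2\pi)^d\,\varphi_\tau*|u|^2(X).$$
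Let $w^\zeta$ be the part of $u^\zeta$ with $|\tau\Xi-\zeta|\le L$. Then $\int\|u^\zeta-w^\zeta\|^2d\zeta=O(L^{-\infty})\|u\|^2$. Each $w^\zeta$ satisfies the hypothesis of Proposition 4.1 with $\alpha=3L^2\lambda^{-1/2}$, that is, with $R=3L^2$. Apply (4.2) with exponent $\varepsilon/3$ and integrate in $\zeta$:
$$\int(b*\varphi_\tau)|u|^2\ge\big(\tfrac14(3L^2)^{-\varepsilon/3}-O(L^{-\infty})\big)\|u\|^2.$$
This is at least $L^{-\varepsilon}\|u\|^2$ for $L$ large. ∎

Both estimates pass to the torus when $b$ is periodic and $u$ has frequencies in $\{||k|-\lambda|\le\frac12\}$. To see this, choose a Schwartz function $\chi$ with $\hat\chi$ supported in a small ball around $0$. By Poisson summation, it can be normalized so that $\sum_{Z\in\Gamma}|\chi(\cdot+Z)|^2=1$. Then apply Proposition 4.2 to $\chi u$.

### 4.2. Proof of Theorem 4

Necessity is Theorem 1. Assume (GGCC), so that $a$ satisfies $(\mathrm T_\delta)$ for all small $\delta$. By Section 2, it suffices to prove $\int a|u|^2\ge c\|u\|^2$ for large $\lambda$ and for $u$ with frequencies in $\{||k|-\lambda|\le\frac12\}$.

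*Under* (H1). Put $b=\underline a_{\delta/L}$. If $L$ is large and $\delta$ is small, then $b$ satisfies $(\mathrm T_\delta)$ with $c_0/2$ in place of $c_0$. Moreover, $b*\varphi_{\delta/L}\le a$ almost everywhere. Fix such an $L$, also larger than $L_0(1)$. Proposition 4.2(2) then gives $\int a|u|^2\ge L^{-1}\|u\|^2$.

*Under* (H2). Since $a$ is bounded, we may increase $q$ and assume $q\ge(d+1)/2$. Define $p$ by $\frac2p+\frac1q=1$, so that $2<p\le\frac{2(d+1)}{d-1}$. In this range, Sogge's estimate for spectral clusters of unit width [Sog88] states that
$$\|u\|_{L^p}\le C\lambda^{\frac{d-1}2(\frac12-\frac1p)}\|u\|.$$
By Hölder's inequality and (H2),
$$\int|a-a*\varphi_{\delta/L}|\,|u|^2\le C(\delta/L)^{\frac{d-1}q}\lambda^{\frac{d-1}{2q}}\|u\|^2=CL^{-\frac{d-1}q}\|u\|^2.$$
Apply Proposition 4.2(2) with $b=a$ and $\varepsilon<(d-1)/q$. For $L$ large and fixed, this error is at most half of the lower bound $L^{-\varepsilon}\|u\|^2$. ∎

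### 4.3. Proof of Theorem 5

Estimate (1.2) is Proposition 4.2(1) on the torus. Let $m=0$. On $\mathcal H=(H^1/\mathbb C)\times L^2$ with the energy norm, equation (1.1) defines a contraction semigroup. Its generator is
$$\mathcal G(u,v)=\mathcal G_0(u,v)-(0,av),\qquad\mathcal G_0(u,v)=(v,\Delta u).$$
The operator $\mathcal G_0$ is skew-adjoint with eigenvalues $\pm i|k|$, and $\mathcal G$ has compact resolvent. For real $\lambda$, $U=(u,v)$ and $F=(\mathcal G-i\lambda)U$, we have
$$\|a^{1/2}v\|^2=-\operatorname{Re}\langle F,U\rangle\le\|F\|\|U\|.$$
If $F=0$, then $av=0$ and $(\mathcal G_0-i\lambda)U=0$. So $v$ is a trigonometric polynomial vanishing on a set of positive measure. Hence $v=0$, and then $U=0$. Thus $\mathcal G$ has no spectrum on $i\mathbb R$.

For large $|\lambda|$, let $U'=(u',v')$ be the projection of $U$ onto the eigenspaces of $\mathcal G_0$ with eigenvalue within $\frac12$ of $i\lambda$. Then
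$$\|U-U'\|\le2\|F\|+C\|a^{1/2}v\|,\qquad\|U'\|^2=2\|v'\|^2\le2|\lambda|^\varepsilon\|a^{1/2}v'\|^2,$$
the last inequality being (1.2). Therefore $\|U\|^2\le C|\lambda|^\varepsilon(\|F\|^2+\|F\|\|U\|)$, which gives $\|(\mathcal G-i\lambda)^{-1}\|\le C|\lambda|^\varepsilon$.

By [BT10, Theorem 2.4], for a bounded semigroup on a Hilbert space with no imaginary spectrum, this resolvent bound implies $\|e^{t\mathcal G}\mathcal G^{-1}\|=O(t^{-1/\varepsilon})$. The domain of $\mathcal G$ is $(H^2/\mathbb C)\times H^1$. Interpolation with $\mathcal H$ gives
$$E(t)\le C(1+t)^{-2s/\varepsilon}\|(u_0,u_1)\|^2_{H^{1+s}\times H^s},\qquad0<s\le1.$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 5. Proof of Theorem 3

A polyhedral damping satisfies (H1). By Theorem 4, uniform stabilization is equivalent to (2.1). It remains to translate (2.1) into a condition on normal directions.

View $a$ as a periodic function on $\mathbb R^d$. Let $\mathcal L$ be a finite set of non-zero linear forms such that each facet of each polyhedron is parallel to the kernel of one of them. Given a line $\gamma(s)=X_0+s\Theta$, call *chamber* a connected component of
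$$\{Z\in\mathbb R^d:\ \ell(Z)\ne0\text{ for all }\ell\in\mathcal L\text{ with }\ell(\Theta)=0\}.$$
Chambers are open cones, invariant under translation along $\Theta$.

The times at which $\gamma$ meets a facet not parallel to $\Theta$ form a locally finite set. At any other time $s$, and for any chamber $\mathcal C$, the function $a$ is constant on $\gamma(s)+\mathcal C$ near $\gamma(s)$. Denote its value by $a_{\mathcal C}(s)$. This is a locally constant function of the non-exceptional times.

By Definition 1.1, $\gamma$ is damped in a normal direction $\nu\in\mathcal C$ exactly when $a_{\mathcal C}$ does not vanish identically. The chambers cut the sphere of normal directions into non-empty open sets, which cover it except for finitely many hyperplanes. Conditions (2) and (3) of the theorem are therefore both equivalent to
$$a_{\mathcal C}\not\equiv0\qquad\text{for every line and every chamber.} \tag{5.1}$$
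For each bounded interval $I$, dominated convergence gives
$$\int_Ia(\gamma(s)+Z)\,ds\longrightarrow\int_Ia_{\mathcal C}(s)\,ds\qquad\text{as }Z\to0,\ Z\in\mathcal C. \tag{5.2}$$
In particular, (2.1) implies (5.1).

Conversely, suppose that (2.1) fails. For each $j$, there are a direction $\Theta_j$ and a set $F_j$ of positive measure such that
$$\int_{-j}^ja(X+s\Theta_j)\,ds\le1/j\qquad\text{for }X\in F_j. \tag{5.3}$$
By periodicity, we can choose a bounded sequence of density points $X_j\in F_j$. After extraction, $X_j\to X_0$ and $\Theta_j\to\Theta$. Moving $X_j$ by less than $1/j$ within $F_j$, we may assume that $\ell(X_j-X_0)\ne0$ for all $\ell\in\mathcal L$.

Put $\gamma_j(s)=X_j+s\Theta_j$ and $\gamma(s)=X_0+s\Theta$. Each function $s\mapsto\ell(\gamma_j(s)-\gamma(s))$ is affine and non-zero. After a further extraction, either it has no zero for every $j$, or its zero converges in $[-\infty,+\infty]$. We may also assume that its sign pattern is independent of $j$. There are then a real $s_0$ and a chamber $\mathcal C$ such that, for each $s>s_0$, we have $\gamma_j(s)-\gamma(s)\in\mathcal C$ for large $j$. Fatou's lemma and (5.3) give
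$$\int_{s_0}^\infty a_{\mathcal C}(s)\,ds=0.$$

This concerns only a half-line, so we repeat the argument. By (5.2), condition (5.3) now holds with the fixed direction $\Theta_j=\Theta$, on a non-empty open set $F_j$ near $\gamma(s_0+j)$. For this new sequence, the differences $\gamma_j(s)-\gamma(s)$ do not depend on $s$, so the extraction works with $s_0=-\infty$. We obtain a line and a chamber with $a_{\mathcal C}\equiv0$. Thus (5.1) fails, and Theorem 3 is proved. ∎

We close with the two respects in which these results fall short of the conjecture in [BG20].

- For arbitrary bounded dampings, the factor $\lambda^\varepsilon$ in (1.2) remains. It comes from the induction in Section 3, which controls only exponents. Under (H1) or (H2), the loss is confined to the scales between $\lambda^{-1/2}/L$ and $\lambda^{-1/2}$ for a fixed $L$, and so becomes a constant.
- Only flat tori are treated. The proof uses no arithmetic property of $\Gamma$, but Lemma 2.2 and the rescaling rely on translation invariance.
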